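\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\seq}[1]{\langle #1\rangle_n}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eu}{\mathrm{e}}

\title{An Elementary Approach to Positivity and Minimality\\ for Second-Order Holonomic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real-algebraic sequence $\seq{U_n}$ obeying a recurrence
\[ g_3(n)U_n=g_2(n)U_{n-1}+g_1(n)U_{n-2} \]
with $g_1,g_2,g_3\in\Q[n]$ of degree at most $1$. The sequence is \emph{positive} if it has no negative term, and \emph{minimal} if it is asymptotically negligible beside another solution. Kenison et al.\ showed that deciding positivity reduces to deciding minimality, and that the latter reduces to testing whether a period, an exponential period, or a period-like integral vanishes.

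We give a short proof of both results that uses only calculus. The sign of one quadratic polynomial determines whether minimal solutions exist. When they do, they are exactly the non-trivial solutions that never enter an explicit invariant cone. This criterion gives the first reduction directly. It also certifies, by a single inequality, that certain classical integrals are minimal solutions, which gives the second.
\end{abstract}

\section{Introduction}

A sequence is \emph{holonomic} if it obeys a linear recurrence whose coefficients are polynomials in the index. Such sequences pervade enumeration and the theory of special functions, and identities between them can be verified mechanically~\cite{PWZ}. Inequalities are much harder, even for the recurrences considered here:
\begin{equation}\label{eq:input}
g_3(n)U_n=g_2(n)U_{n-1}+g_1(n)U_{n-2}\qquad(n\ge1),
\end{equation}
where $g_1,g_2,g_3\in\Q[n]$ have degree at most $1$, $g_3(n)\neq0$ for $n\ge1$, and the initial values $U_{-1},U_0$ are real algebraic. The \emph{Positivity Problem} asks whether $U_n\ge0$ for all $n$, and the \emph{Ultimate Positivity Problem} whether this holds for all large $n$. The \emph{Minimality Problem} asks whether $\seq{U_n}$ is non-trivial and $U_n/V_n\to0$ for some solution $\seq{V_n}$ of the same recurrence. Minimal solutions are important in numerical analysis, and correspond to convergent continued fractions~\cite{Gau}.

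Kenison, Klurman, Lefaucheux, Luca, Moree, Ouaknine, Whiteland, and Worrell~\cite{K20} reduced Positivity to Minimality, and Minimality to the vanishing of certain integrals. Their proof draws on the theorems of Pincherle, Seidel--Stern, and Poincar\'e--Perron, and on Kooman's convergence criterion and asymptotic formulae~\cite{KT,Koo}. To these it adds a monotonicity analysis of the characteristic roots, interreductions among the possible degrees of the $g_i$, and a study of the singularities of generating functions.

The first reduction was later extended to coefficients of any degree~\cite{K21}. Hagihara and Kawamura~\cite{HK}, building on Neumann, Ouaknine, and Worrell~\cite{NOW}, obtained it from a complete classification of ultimate sign patterns. These works are more general than ours in that respect, but are not concerned with the second reduction. Two further manuscripts return to~\eqref{eq:input}. According to their abstracts, \cite{K23} reduces Positivity to equality testing for periods and their generalisations, and \cite{K26} uses effective transcendence results to decide Positivity when the characteristic roots are distinct and rational.

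\medskip\noindent\textbf{\textsf{Main results.}}
We reprove Theorems 3.1 and 4.2 of~\cite{K20} in full. For sequences given by~\eqref{eq:input}:
\begin{enumerate}
\item Positivity reduces to Minimality, and is interreducible with Ultimate Positivity (Theorem~\ref{thm:oracles}).
\item Minimality reduces to testing a period, an exponential period, or a period-like integral for zero (Theorem~\ref{thm:integrals}).
\end{enumerate}
Each reduction makes at most one oracle call. None of the results cited above is used in the proofs.

The simplification has two sources. First, we evaluate the middle coefficient of the recurrence at a half-integer. In the resulting coordinates the recurrence acts by a non-negative matrix whenever it has minimal solutions, and minimality becomes an inequality between consecutive terms (Proposition~\ref{prop:cone}). Second, we do not analyse the given solution at all. We write down one solution as an integral, check that inequality, and test the two solutions for proportionality.

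Several ingredients are borrowed. Invariant cones for positivity appear in Kauers and Pillwein~\cite{KP} and in~\cite[Appendix~D]{K20}, and our choice of cone amounts to a chain sequence in the sense of Wall~\cite{Wall}. The two estimates in Proposition~\ref{prop:cone} are the classical reduction-of-order test and the Seidel--Stern argument. Proposition~\ref{prop:osc} combines a telescoping argument like that of~\cite[Appendix~C]{K20} with Tur\'an determinants, used as by M\'at\'e and Nevai~\cite{MN}; the absence of minimal solutions that it asserts is a case of the criterion in~\cite{KT}. Solving such recurrences by integrals goes back to Euler~\cite{Euler} (see also~\cite{Perron}). We regularise divergent integrals in the manner of Riemann--Liouville and Hadamard, and, like~\cite{K20}, we use Poisson's integral for the Bessel case.

\section{Preliminaries}

\subsection{A normal form}

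If $g_1$ or $g_2$ is the zero polynomial, then the terms of even index and those of odd index eventually obey first-order recurrences, and their signs can be read off. Minimal solutions do not arise: in the first case the tails of solutions span at most a line, and in the second any quotient of solutions is eventually $2$-periodic. We therefore assume $g_1,g_2\neq0$. As in~\cite{K20}, we may discard finitely many initial terms, and minimality refers to the recurrence beyond the integer zeros of its coefficients.

We may suppose that $g_3$ is eventually positive. Let $\varepsilon=\pm1$ be the eventual sign of $g_2$, and define the polynomials
\[
y_n=\tfrac{\varepsilon}{2}\,g_2\bigl(n+\tfrac12\bigr),\qquad
a_n=-g_1(n+1)\,g_3(n),\qquad
D_n=y_n^2-a_n .
\]
We call $D$ the \emph{discriminant} and write $\eta\ge0$ for the slope of $y$. Note that $a$ has degree at most $2$ and that all its roots are rational. Compute $N$ such that, on the range $n\ge N$, both $g_3(n)$ and $y_n$ are positive, $a_n$ is non-zero and of constant sign, and either $D_n\ge0$ throughout or $D_n<0$ throughout. We abbreviate these alternatives to $D\ge0$ and $D<0$. We are free to increase $N$.

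Since $g_2$ has degree at most $1$, we have $\varepsilon g_2(n+1)=y_n+y_{n+1}$. Hence the sequence $u_n=\varepsilon^n g_3(N)\cdots g_3(n)\,U_n$, defined for $n\ge N-1$, satisfies
\begin{equation}\label{eq:nf}
u_{n+1}=b_nu_n-a_nu_{n-1},\qquad b_n:=y_n+y_{n+1}\qquad(n\ge N).
\end{equation}
This transformation preserves minimality, and $u_n$ has the sign of $\varepsilon^nU_n$.

\subsection{Quotients of solutions}

As $a_n\ne0$, any two consecutive terms determine a solution of~\eqref{eq:nf}. If $u$ is non-trivial and $u_n/v_n\to0$, then $u_n/(cu_n+c'v_n)\to0$ whenever $c'\neq0$. So a minimal solution is unique up to a non-zero factor.

Let $u,v$ be linearly independent solutions with $v$ non-vanishing, and put $r_n=u_n/v_n$. Then $r_n\ne r_{n-1}$. Subtracting $r_n$ times the recurrence for $v$ from the recurrence for $u$ gives
\begin{equation}\label{eq:quot}
v_{n+1}(r_{n+1}-r_n)=a_nv_{n-1}(r_n-r_{n-1}).
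\end{equation}
This identity does not depend on the particular form of $a_n$ and $b_n$.

\section{Reductions Between the Decision Problems}\label{sec:oracles}

\begin{theorem}\label{thm:oracles}
For sequences given by~\eqref{eq:input}:
\begin{enumerate}
\item Positivity reduces to Minimality;
\item Positivity and Ultimate Positivity reduce to one another.
\end{enumerate}
\end{theorem}

We describe the solutions of~\eqref{eq:nf} for each sign of the discriminant, and then deduce the theorem.

\subsection{Non-negative discriminant}

Given a solution $u$, put $z_n=u_n-y_nu_{n-1}$. Recurrence~\eqref{eq:nf} says that
\begin{equation}\label{eq:z}
z_{n+1}=y_nu_n-a_nu_{n-1},
\end{equation}
or equivalently
\begin{equation}\label{eq:matrix}
\begin{pmatrix}u_n\\ z_{n+1}\end{pmatrix}
=\begin{pmatrix}y_n&1\\ D_n&y_n\end{pmatrix}
\begin{pmatrix}u_{n-1}\\ z_n\end{pmatrix}.
\end{equation}
We say that $u$ \emph{escapes at} $n\ge N$ if $u_{n-1}z_n>0$, that is, if $u_{n-1}\neq0$ and $u_n/u_{n-1}>y_n$.

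\begin{lemma}\label{lem:escape}
Suppose that $D\ge0$. Let $u$ be a non-trivial solution and $n\ge N$.
\begin{enumerate}
\item If $u$ escapes at $n$, then it escapes at every later index, and $u_{n-1},u_n,u_{n+1},\dots$ all have the same sign.
\item If $a_nu_{n-1}u_n\le0$, then $u$ escapes at $n+2$. If moreover $u_{n-1}\ne0$, then $u_j$ has the sign of $-a_nu_{n-1}$ for all $j>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix in~\eqref{eq:matrix} is non-negative with positive diagonal, which proves the first item. For the second, replace $u$ by $-u$ if necessary so that $u_n\ge0\ge a_nu_{n-1}$. At least one of these inequalities is strict, so $z_{n+1}>0$ by~\eqref{eq:z}. Now~\eqref{eq:matrix} gives $u_{n+1}>0$ and $z_{n+2}>0$, and the first item applies.
\end{proof}

Both main results rest on the next proposition.

\begin{proposition}\label{prop:cone}
Suppose that $D\ge0$. A non-trivial solution $u$ is minimal if and only if it never escapes. In that case $a_nu_{n-1}u_n>0$ for all $n\ge N$.
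\end{proposition}
\begin{proof}
Suppose that $u$ never escapes. Then $a_nu_{n-1}u_n>0$ for all $n\ge N$ by Lemma~\ref{lem:escape}(2). We show that $u$ is minimal.

If $a_n>0$, we may assume that every $u_n$ is positive. Then $z_{n+1}\le0$, which gives both $u_{n+1}\le y_{n+1}u_n$ and, by~\eqref{eq:z}, $a_nu_{n-1}\ge y_nu_n$. Thus
\[ a_nu_{n-1}/u_{n+1}\ge y_n/y_{n+1}. \]
Take a solution $v$ independent of $u$ and put $r_n=v_n/u_n$. By~\eqref{eq:quot}, with the roles of $u$ and $v$ exchanged, the differences $r_n-r_{n-1}$ all have one sign and $y_n|r_n-r_{n-1}|$ is positive and non-decreasing. Since $\sum 1/y_n$ diverges, $|r_n|\to\infty$, as required.

If $a_n<0$, the solution with $v_{N-1}=v_N=1$ has positive terms. The quotients $r_n=u_n/v_n$ alternate in sign, so $|r_n|\le|r_n-r_{n-1}|$. By~\eqref{eq:quot},
\[
\frac{|r_n-r_{n-1}|}{|r_{n+1}-r_n|}=\frac{v_{n+1}}{|a_n|v_{n-1}}=1+e_n,
\qquad\text{where } e_n=\frac{b_nv_n}{|a_n|v_{n-1}}>0 .
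\]
From $v_{n+1}\ge|a_n|v_{n-1}$ we get $e_ne_{n+1}\ge b_nb_{n+1}/|a_{n+1}|\ge c/n^2$ for some $c>0$ and all large $n$. Hence $e_n+e_{n+1}\ge2\sqrt c/n$, the product $\prod(1+e_n)$ diverges, and $r_n\to0$.

For the converse, consider the unit vectors $(u_{N-1},u_N)$ whose solution does not escape at $n$. They form a compact set, which is non-empty because some non-trivial solution has $u_{n-1}=0$. These sets decrease with $n$ by Lemma~\ref{lem:escape}(1), so some non-trivial solution never escapes. We have just shown that it is minimal, so every minimal solution is a multiple of it.
\end{proof}

\subsection{Negative discriminant}

\begin{proposition}\label{prop:osc}
Suppose that $D<0$, and let $u$ be a non-trivial solution. Then neither $\seq{u_n}$ nor $\seq{(-1)^nu_n}$ is ultimately positive, and $u$ is not minimal.
\end{proposition}
\begin{proof}
Throughout, $n$ is large. We have $a_n>y_n^2>0$. If $y$ is non-constant then so is $D$, since otherwise $a=y^2-D$ would be a quadratic without real roots. In all cases, then, $|D_n|/y_n^2\ge c/n$ for some $c>0$. As $b_{n-1}b_n=4y_n^2-\eta^2$, it follows that
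\begin{equation}\label{eq:kappa}
\kappa_n:=\frac{a_n}{b_{n-1}b_n}\ \ge\ \frac{a_n}{4y_n^2}\ \ge\ \frac14\Bigl(1+\frac cn\Bigr).
\end{equation}
For any choice of positive numbers $p_n$, multiplying the $n$th term of each solution by $\prod_{j<n}(p_j/b_j)$ turns~\eqref{eq:nf} into
\begin{equation}\label{eq:pq}
f_{n+1}=p_nf_n-q_nf_{n-1},\qquad q_n=\kappa_np_{n-1}p_n .
\end{equation}

\emph{Signs.} If $(-1)^nu_n\ge0$ eventually, then the three summands in $u_{n+1}-b_nu_n+a_nu_{n-1}=0$ have the same weak sign. They must all vanish, which is impossible. Suppose instead that $u_n\ge0$ eventually. Then $u_n>0$ eventually, because $u_n=0$ forces $u_{n+1}u_{n-1}<0$. Taking $p_n=1$, the positive ratios $x_n=f_n/f_{n-1}$ satisfy
\[ x_n-x_{n+1}=x_n+\kappa_n/x_n-1\ge2\sqrt{\kappa_n}-1 . \]
By~\eqref{eq:kappa} the right-hand side has divergent sum, a contradiction. In particular, every non-trivial solution $v$ has $v_{n-1}v_n\le0$ infinitely often.

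\emph{Minimality.} Suppose that $r_n=u_n/v_n\to0$ for a solution $v$, and let $f$ be the rescaling of $v$. Put
\[
W_n=|f_nf_{n-1}(r_n-r_{n-1})|>0,\qquad Q_n=f_n^2-p_nf_nf_{n-1}+q_nf_{n-1}^2 .
\]
Identity~\eqref{eq:quot}, applied to~\eqref{eq:pq}, gives $W_{n+1}=q_nW_n$. Also $f_{n+1}^2-p_nf_{n+1}f_n+q_nf_n^2=q_nQ_n$, so
\begin{equation}\label{eq:Q}
Q_{n+1}=q_nQ_n+(p_n-p_{n+1})f_{n+1}f_n+(q_{n+1}-q_n)f_n^2 .
\end{equation}
We choose $p_n$ so that $Q_n/W_n$ is bounded above. The rational function $\kappa_n$ has a limit in $[\frac14,\infty]$.
\begin{itemize}
\item If the limit is $\frac14$, take $p_n=1$. Then $q_n=\kappa_n$ is eventually decreasing by~\eqref{eq:kappa}, so $Q_{n+1}\le q_nQ_n$ and $Q_n/W_n$ is non-increasing.
\item Otherwise take $p_n=\kappa_n^{-1/2}$, so that $q_n=(\kappa_n/\kappa_{n-1})^{1/2}$. Both sequences are eventually monotonic, with $\lim p_n<2$ and $\lim q_n=1$. Hence their increments are absolutely summable, and $Q_{n+1}\ge c'(f_{n+1}^2+f_n^2)$ for some $c'>0$. So~\eqref{eq:Q} gives $(1-\epsilon_n)Q_{n+1}\le q_nQ_n$ with $\epsilon_n\geq0$ and $\sum\epsilon_n<\infty$, and the bound follows.
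\end{itemize}
In both cases $q_n\ge\frac14$. At each of the infinitely many $n$ with $f_nf_{n-1}\le0$ we therefore have $Q_n\ge f_n^2+\frac14f_{n-1}^2\ge|f_nf_{n-1}|$, and so $|r_n-r_{n-1}|\ge W_n/Q_n$. This is bounded away from zero, contradicting $r_n\to0$.
\end{proof}

\subsection{The reductions}

\begin{proof}[Proof of Theorem~\ref{thm:oracles}]
We decide both Positivity and Ultimate Positivity using an oracle for any one of the three problems. If $u$ is trivial we inspect the initial terms of $U$. If $u$ is non-trivial and $D<0$, both answers are negative by Proposition~\ref{prop:osc}. So let $u$ be non-trivial and $D\ge0$, and increase $N$ if necessary so that $u_{N-1}\ne0$. Let $\sigma=\pm1$ be the sign of $a_n$, and put
\[ w_n=\sigma^{\,n-N+1}u_n/u_{N-1}. \]
It suffices to learn one of the following two facts.
\begin{enumerate}
\item[(A)] $w_n>0$ for all $n\ge N-1$.
\item[(B)] $u$ escapes at some index.
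\end{enumerate}
Indeed, (A) determines the sign of every $u_n$. Given (B), we compute terms until $u$ escapes, and Lemma~\ref{lem:escape}(1) determines all later signs.

By Proposition~\ref{prop:cone}, (A) holds if $u$ is minimal and (B) holds if it is not. This proves the first item.

For the second, suppose that (A) fails, and let $n\ge N$ be least with $w_n\le0$. Then $u_{n-1}\neq0$ and $a_nu_{n-1}u_n\le0$. By Lemma~\ref{lem:escape}(2), (B) holds, and $w$ is eventually negative (if $\sigma=1$) or eventually alternating (if $\sigma=-1$). So we may ask either whether $w$ is positive or whether it is ultimately positive: ``yes'' implies (A) and ``no'' implies (B). The query is legitimate, because $w$ has the same signs as a tail of one of the sequences $\pm\seq{U_n}$, $\pm\seq{(-1)^nU_n}$, and each such tail is an instance of~\eqref{eq:input}.
\end{proof}

\section{Minimality and Integrals}

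The three classes of numbers in the next statement are defined in Appendix~\ref{app:periods}.

\begin{theorem}\label{thm:integrals}
For sequences given by~\eqref{eq:input}, Minimality reduces to deciding whether a period, an exponential period, or a period-like integral vanishes.
\end{theorem}

By Proposition~\ref{prop:osc} we may assume that $D\ge0$. The following lemma tells us what to construct.

\begin{lemma}\label{lem:test}
Suppose that $D\ge0$ and $a_n=P_nR_n$. Let $\seq{m_n}$ be a real sequence such that
\begin{align}
&P_{n+1}m_{n+1}=b_nm_n-R_nm_{n-1} &&\text{for all } n\ge N, \label{eq:mrec}\\
&m_n>0\quad\text{and}\quad P_nm_n\le y_nm_{n-1} &&\text{for all large } n. \label{eq:mineq}
\end{align}
Then a non-trivial solution $u$ of~\eqref{eq:nf} is minimal if and only if
\begin{equation}\label{eq:test}
u_N\,m_{N-1}-P_N\,u_{N-1}\,m_N=0 .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:mrec}, the sequence $P_N\cdots P_n\,m_n$ ($n\ge N-1$) solves~\eqref{eq:nf}. By~\eqref{eq:mineq}, it is non-trivial and does not escape at any large index. So it never escapes, by Lemma~\ref{lem:escape}(1), and is minimal by Proposition~\ref{prop:cone}. Equation~\eqref{eq:test} says that $u$ is proportional to it.
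\end{proof}

Note that we need not know the index from which~\eqref{eq:mineq} holds.

We now construct $m_n$. To \emph{rescale} by an algebraic number $\Lambda>0$ is to replace $u_n,y_n,a_n$ by $\Lambda^{-n}u_n,\ y_n/\Lambda,\ a_n/\Lambda^2$. This affects neither minimality nor the sign of $D$. Below, $s$ always stands for $n+\gamma$, where $\gamma$ is a rational constant specified in each case, and we increase $N$ so that $s>0$ for $n\ge N$.

\subsection{Three special cases}\label{sub:special}

\paragraph{Both $a$ and $y$ constant.}
Take $P_n=y-\sqrt D$, $R_n=y+\sqrt D$, and $m_n=1$. Both conditions are clear.

\paragraph{$a$ linear and $y$ constant.}
Since $D\ge0$, the slope of $a$ is negative, and we rescale so that $a_n=-s$. Take $P_n=-1$, $R_n=s$, and
\[ m_n=\int_0^\infty t^{s}\,\eu^{-t^2/2-2yt}\,dt . \]
Integrating the derivative of the integrand gives $sm_{n-1}-m_{n+1}-2ym_n=0$, which is~\eqref{eq:mrec}. Condition~\eqref{eq:mineq} holds because $P_n<0<m_n$.

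\paragraph{$a$ constant and $y$ linear.}
Rescale so that $y_n=s$. Take $P_n=a/(2s)$, $R_n=2s$, and
\[ m_n=\int_{-1}^1(1-t^2)^s\,\eu^{\omega t}\,dt,\qquad \omega^2=-a . \]
This number is real, by the symmetry $t\mapsto-t$. We have
\[ \frac{d^2}{dt^2}(1-t^2)^{s+1}=2(s+1)\bigl(2s(1-t^2)^{s-1}-(2s+1)(1-t^2)^s\bigr), \]
so two integrations by parts give $-am_{n+1}=2(s+1)\bigl(2sm_{n-1}-(2s+1)m_n\bigr)$, which is~\eqref{eq:mrec}. The weight $(1-t^2)^s$ concentrates at $t=0$ as $s\to\infty$, so $m_n\sim\int_{-1}^1(1-t^2)^s\,dt$. Hence $m_n>0$ eventually and $\limsup m_n/m_{n-1}\le1$. Since $P_n/y_n\to0$, we obtain~\eqref{eq:mineq}.

\subsection{The general case}

It remains to treat the case in which $a$ is quadratic, or both $a$ and $y$ are linear. Let $\theta$ be the coefficient of $n^2$ in $a_n$, so that $\theta\le\eta^2$ because $D\geq0$. The larger root $\Lambda=\eta+\sqrt{\eta^2-\theta}$ of $X^2-2\eta X+\theta$ is positive, since $\eta=0$ forces $\theta<0$ here. After rescaling by $\Lambda$, the roots are $1$ and some $\lambda\le1$, and we have $2\eta=1+\lambda$ and $\theta=\lambda$.

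Let $-\gamma$ be the least root of $a$. Take $R_n=s$ and $P_n=a_n/s$, and define constants $\alpha,\delta$ by
\[ P_{n+1}=\lambda s+\alpha,\qquad b_n=(1+\lambda)s+\alpha+\delta . \]
Put
\[ \Phi(t):=P_{n+1}t^2-b_nt+s=s(1-t)(1-\lambda t)-\alpha t(1-t)-\delta t . \]
If $m_n=L(t^s)$ for a linear functional $L$, then~\eqref{eq:mrec} is the assertion that $L(t^{s-1}\Phi)=0$.

\paragraph{A repeated root: $\lambda=1$.}
Here $P_n=s+\alpha-1$, so $\alpha\le1$ by the choice of $\gamma$. Also
\[ y_n=s+\tfrac12(\alpha+\delta-1),\qquad D_n=\delta s+\tfrac14(\alpha+\delta-1)^2 . \]
Thus $\delta\ge0$ and $P_n\le y_n$, and any positive non-increasing sequence satisfies~\eqref{eq:mineq}. If $\delta=0$ then $\Phi(1)=0$, and we take $m_n=1$. If $\delta>0$, take
\[ m_n=\int_0^1t^s(1-t)^{\alpha-2}\,\eu^{-\delta/(1-t)}\,dt . \]
This is positive and decreasing. It satisfies~\eqref{eq:mrec} because $t^s(1-t)^\alpha\eu^{-\delta/(1-t)}$ vanishes at both endpoints and has derivative $t^{s-1}\Phi(t)\,(1-t)^{\alpha-2}\eu^{-\delta/(1-t)}$.

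\paragraph{Distinct roots: $\lambda<1$.}
Put $\nu=\delta/(1-\lambda)$ and
\[
h(t)=\begin{cases}(1-\lambda t)^{\alpha/\lambda-\nu-1}&\text{if }\lambda\ne0,\\ \eu^{-\alpha t}&\text{if }\lambda=0.\end{cases}
\]
The function $h$ is smooth and positive on $[0,1]$, and $\bigl((1-\lambda t)h\bigr)'=(\lambda\nu-\alpha)h$. Consequently $F(t)=t^s(1-\lambda t)h(t)$ satisfies
\begin{equation}\label{eq:F}
(1-t)F'-\nu F=t^{s-1}\Phi h .
\end{equation}
Fix an integer $k\ge0$ with $\nu+k>0$, increase $N$ so that $s>k$ for $n\ge N$, and take
\[ m_n=\int_0^1(1-t)^{\nu+k-1}\,\frac{d^k}{dt^k}\bigl(t^sh(t)\bigr)\,dt . \]
This converges absolutely for $n\ge N-1$. The $k$th derivative of the left-hand side of~\eqref{eq:F} is $(1-t)F^{(k+1)}-(\nu+k)F^{(k)}$. Therefore
\[
\int_0^1(1-t)^{\nu+k-1}\frac{d^k}{dt^k}\bigl(t^{s-1}\Phi h\bigr)\,dt=\Bigl[(1-t)^{\nu+k}F^{(k)}(t)\Bigr]_0^1=0,
\]
which is~\eqref{eq:mrec}. Each $h^{(j)}/h$ is bounded on $[0,1]$, so Leibniz's rule gives
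\[ \frac{d^k}{dt^k}\bigl(t^sh\bigr)=s^kt^{s-k}h\cdot\bigl(1+O(1/s)\bigr) \]
uniformly on $(0,1]$. Hence $m_n\sim s^k\int_0^1t^{s-k}(1-t)^{\nu+k-1}h\,dt$. The last integral is positive and decreases with $s$, so $m_n>0$ eventually and $\limsup m_n/m_{n-1}\le1$. If $P_n$ is eventually negative, \eqref{eq:mineq} is immediate. Otherwise $\lambda\ge0$ and $P_n/y_n\to2\lambda/(1+\lambda)<1$, and~\eqref{eq:mineq} again follows.

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:integrals}]
If $u$ is trivial or $D<0$, then $u$ is not minimal. Otherwise we compute the parameters of the relevant case above and apply Lemma~\ref{lem:test}. When $m_n=1$, equation~\eqref{eq:test} is an equality of algebraic numbers, which is decidable. In every other case its left-hand side is a single absolutely convergent integral, since $u_N$ and $P_Nu_{N-1}$ are algebraic. It remains to identify the class of this integral. Recall that $s$ is rational.
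\begin{itemize}
\item The two integrals of Section~\ref{sub:special} are exponential periods.
\item If $\lambda=1$ or $\lambda=0$, then $\Lambda$ is rational, being $\eta$ or $2\eta$ before rescaling. So $\alpha$ and $\delta$ are rational, all powers in the integrand have rational exponents, and we again have an exponential period.
\item For the other values of $\lambda$, the number $\alpha/\lambda-1$ is a difference of roots of $a$, and hence rational. The integrand is then an algebraic function multiplied by $\bigl((1-t)/(1-\lambda t)\bigr)^\nu$, where $\nu\in\Q(\Lambda)$. The integral is a period if $\nu$ is rational, and is period-like otherwise.\qedhere
\end{itemize}
\end{proof}

\begin{example}
For $u_{n+1}=2u_n+(2n+1)^2u_{n-1}$ with $N=0$ we find $\Lambda=2$, $\lambda=\alpha=-1$, and $\nu=1$. With $k=0$ we get $m_n=\int_0^1t^{n+1/2}(1+t)^{-1}\,dt$, so $m_{-1}=\pi/2$ and $m_0=2-\pi/2$. Undoing the rescaling, $u$ is minimal exactly when $u_0/u_{-1}=1-4/\pi$. This agrees with Brouncker's continued fraction for $4/\pi$.
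\end{example}

\section{Conclusions}

Both reductions of~\cite{K20} follow from one description of the minimal solutions: they exist exactly when $D\ge0$, and are then the non-trivial solutions with $u_n/u_{n-1}\le y_n$ throughout. The integrals obtained are one-dimensional, and they are periods or exponential periods whenever $\eta^2-\theta$ is the square of a rational number. The conditional decidability statements that~\cite{K20} draws from the conjectures of Kontsevich and Zagier~\cite{KZ} for such integrals therefore apply here too. We claim no new decidability result: the remaining difficulty is the arithmetic one of deciding~\eqref{eq:test}.

\appendix
\section{Periods and Related Integrals}\label{app:periods}

Consider absolutely convergent integrals $\int_\Sigma\eu^{-f}g$, where the domain $\Sigma\subseteq\mathbb R^d$ is semi-algebraic, $f$ is an algebraic function, and all defining coefficients are algebraic. If $g$ is an algebraic function, the value is an \emph{exponential period}; if in addition $f=0$, it is a \emph{period}~\cite{KZ}. The \emph{period-like integrals} of~\cite{K20} arise when $g$ may also involve algebraic functions raised to algebraic powers. The only ones needed here are $\int_0^1A(t)B(t)^\nu\,dt$, with $A$ an algebraic function, $B$ a rational function, and $\nu$ a real algebraic number of degree at most $2$. The period-like integrals in~\cite[Section~4.5]{K20} are built from integrands of the same shape.

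\end{document}
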